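\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,textwidth=14.5cm,top=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rats}{\overset{2}{\rightharpoonup}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Derivation of Biot's equations for random poroelastic media}
\author{Claude}
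\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an incompressible viscous fluid in a linearly elastic solid with a stationary ergodic pore geometry, and let the pore size tend to zero. We prove that Biot's dynamic equations hold almost surely as soon as the interface is locally Lipschitz and each phase has exactly one unbounded component. No uniform regularity, moment bound or mixing condition is assumed, and closed pores and suspended grains are allowed. For short-range media with the local uniqueness property of percolation theory we also derive the quasistatic consolidation system, with positive definite drained stiffness and permeability. For Poisson--Voronoi media this covers all parameters for which both phases are supercritical. The proof rests on an identity for the mean power of stationary stress fields, which replaces the extension operators and uniform Korn inequalities of the periodic theory.
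\end{abstract}

\section{Introduction}

We derive Biot's equations of poroelasticity \cite{Biot41,Biot56} from the interaction of a Stokes fluid with a linearly elastic solid when the pore geometry is random. The pores have typical size $\eps$, and we work in the diphasic regime, where the viscosity is of order $\eps^2$ relative to the elastic moduli. We impose two qualitative conditions on the stationary ergodic geometry: the interface is locally Lipschitz, and each phase has exactly one unbounded component. These conditions alone imply Biot's dynamic system for almost every realization, with strong convergence of the skeleton displacement and the pore pressure. Without inertia we need some control of the connectivity to bound the displacement. For this we use the local uniqueness property of percolation theory, and we obtain the quasistatic consolidation system and the positivity of its coefficients.

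Derivations for periodic media use estimates that are uniform over all cells: a Korn inequality in the solid, an extension of the displacement into the pores, and a Poincar\'e inequality and a Bogovskii operator in the fluid. The usual stochastic models of porous materials, such as overlapping spheres, coloured Voronoi cells and level cuts of Gaussian fields, admit no such estimates. They contain arbitrarily thin necks, arbitrarily narrow throats and arbitrarily large pores, and neither phase is connected. It is then not even clear why a single pressure should describe the medium, since every closed pore has its own.

We therefore work with stresses. Consider a stationary equilibrium stress $\sigma$ that is hydrostatic in the fluid, and a stationary incompressible motion $v$ that is rigid on the solid. We show that the mean power flux $\av{\sigma v}$ is the sum of two terms: the mean stress applied to the velocity of the skeleton, and the pressure of the unbounded pore component multiplied by the relative flux (Proposition~\ref{prop:power}). The bounded components contribute nothing, for a topological reason that is insensitive to their size and shape. This identity gives the structure of Biot's law. By Hilbert space duality it also gives both the compactness result and the oscillating test functions.

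In the quasistatic case the energy controls the displacement only in a weighted $L^2$-space, because large pores cause a loss of integrability. We compensate for this loss by a Lipschitz change of the macroscopic variable that converges to the identity and is constant on the regions where the weight is small. It is built from a first-passage metric. With this device the dynamic and the quasistatic problem are treated by one proof.

Formal derivations of Biot's equations go back to \cite{Levy,BK}. For periodic media they were made rigorous in \cite{Nguetseng} and, for incompressible fluids, in \cite{CFGM}. Thin periodic layers were treated by Gahn \cite{Gahn} and in \cite{BHVZ}; our quasistatic problem is the bulk counterpart of the model in \cite{Gahn}, which was the starting point of this work. The closest result for random media is \cite{GPV}. There a biphasic effective model is obtained by two-scale convergence in the mean, and the elimination of the correctors and the comparison with Biot's system are carried out for periodic geometry. For the uncoupled problems we mention Darcy's law in random domains \cite{BeliaevKozlov} and extension operators with loss of integrability \cite{JKO,Heida}. The scalar double-porosity model was homogenized under weak geometric assumptions in \cite{BDG}, where the soft phase consists of bounded inclusions and the loss of integrability is compensated by elliptic regularity. We borrow several tools. Testing with solenoidal fields in place of a Korn inequality is Zhikov's method \cite{Zhikov,ZP}. Extension across the holes of a percolation cluster goes back to Zhikov as well, see \cite{JKO}, and a metric in which holes are crossed at negligible cost appears in \cite{BP}. To our knowledge, Biot's system has not been derived before for any of the random media in Corollary~\ref{cor:examples}. We do not treat convergence rates, thin layers or drained outer boundaries.

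Section~\ref{sec:micro} introduces the microscopic model and Section~\ref{sec:main} states the results. Section~\ref{sec:apriori} contains existence and a priori estimates. In Section~\ref{sec:cell} we prove the power identity and define the effective coefficients. Compactness and test functions are the subject of Section~\ref{sec:compact}, and in Section~\ref{sec:limit} we pass to the limit. Appendix~\ref{app:perc} contains the percolation arguments, Appendix~\ref{app:examples} the examples, and Appendix~\ref{app:twoscale} the facts we need on two-scale convergence.

\subsection{Notation}

Let $n\ge2$ and $Q_t:=(-t,t)^n$. We write $D(u)$ for the symmetric gradient, $a\odot b$ for the symmetric part of $a\otimes b$, and $\|\cdot\|_O$ for the norm of $L^2(O)$. A rigid motion is a map $y\mapsto a+Wy$ with $W$ skew-symmetric. Constants $C$ and $c$ are positive and do not depend on $\eps$.

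\section{The microscopic model}\label{sec:micro}

\subsection{Microscopic geometry}

The periodicity cell is replaced by a probability space $(Z,\PP)$ with separable $L^2(Z)$. It carries a jointly measurable ergodic group $(\tau_y)_{y\in\R^n}$ of measure preserving maps. Let $Z_s,Z_f\subset Z$ be disjoint measurable sets with indicator functions $\chi_s,\chi_f$. The solid and the fluid are
\[
S(\omega):=\{y:\tau_y\omega\in Z_s\},\qquad F(\omega):=\{y:\tau_y\omega\in Z_f\}.
\]
For a field $\psi$ on $Z$ we write $\av{\psi}$ for its expectation and $\psi^\eps(x):=\psi(\tau_{x/\eps}\omega)$. Derivatives such as $D_y(\psi)$ are distributional derivatives of the realizations $y\mapsto\psi(\tau_y\omega)$. For a bounded Lipschitz domain $\Omega\subset\R^n$ we set $\Omega_\eps^s:=\Omega\cap\eps S$ and $\Omega_\eps^f:=\Omega\cap\eps F$.

\subsection{Microscopic equations and weak formulation}

Let $u_\eps$ be the displacement of both phases, so that $\partial_tu_\eps$ is the velocity, and let $p_\eps$ be the fluid pressure. With the densities $\rho_s,\rho_f$ and the forces $f$ in the fluid and $g$ in the solid, put $\rho:=\rho_s\chi_s+\rho_f\chi_f$ and $h:=\chi_ff+\chi_sg$. The total stress is
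\[
\sigma_\eps:=\chi_s^\eps AD(u_\eps)+\chi_f^\eps\big(\eps^2D(\partial_tu_\eps)-p_\eps I\big),
\]
and the model reads
\begin{subequations}\label{eq:micro}
\begin{align}
\rho^\eps\partial_t^2u_\eps-\nabla\cdot\sigma_\eps&=h^\eps&&\text{in }(0,T)\times\Omega,\\
\nabla\cdot u_\eps&=0&&\text{in }(0,T)\times\Omega_\eps^f,\\
u_\eps&=0&&\text{on }(0,T)\times\partial\Omega,
\end{align}
\end{subequations}
with zero initial data. Since the first equation is posed on all of $\Omega$, it contains the continuity of the normal stress at the interface. Let
\[
X_\eps:=\{u\in H_0^1(\Omega)^n:\nabla\cdot u=0\text{ in }\Omega_\eps^f\}.
\]

\begin{definition}
A weak solution of \eqref{eq:micro} is a pair $u_\eps\in H^2((0,T),X_\eps)$, $p_\eps\in L^2((0,T)\times\Omega_\eps^f)$ with $u_\eps(0)=\partial_tu_\eps(0)=0$ such that, almost everywhere in $(0,T)$,
\begin{equation}\label{eq:weak}
\int_\Omega\rho^\eps\partial_t^2u_\eps\cdot\phi+\sigma_\eps:D(\phi)\,dx=\int_\Omega h^\eps\cdot\phi\,dx\qquad\text{for all }\phi\in H_0^1(\Omega)^n.
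\end{equation}
\end{definition}

\subsection{Assumptions on the data}

The following assumptions are in force throughout.
\begin{enumerate}[label=(A\arabic*)]
\item Almost surely $S$ and $F$ are open, and $\Gamma:=\R^n\setminus(S\cup F)$ is locally a Lipschitz graph with $S$ on one side and $F$ on the other. Neither the Lipschitz constants nor the sizes of the neighbourhoods need be uniform.
\item Almost surely $S$ has exactly one unbounded component $S_\infty$ (the skeleton), and $F$ has exactly one unbounded component $F_\infty$.
\item $A$ is a symmetric positive definite operator on $\Sym$. The forces $f,g$ belong to $C^\infty([0,T]\times\overline\Omega)^n$ and vanish near $t=0$.
\end{enumerate}

\begin{definition}\label{def:wc}
A phase $G\in\{S,F\}$ is \emph{well connected} if the following holds.
\begin{enumerate}[label=(\roman*)]
\item (Short range.) There are events $\mathcal E_L$ with $\PP(\mathcal E_L)\to1$ as $L\to\infty$ and the following property for large $L$. Let $\Xi_L(\omega)$ be $G(\omega)\cap Q_L$ if $\omega\in\mathcal E_L$, and a dummy value otherwise. Then the variables $\Xi_L\circ\tau_{y_i}$ are independent whenever $|y_i-y_j|_\infty\ge4L$ for $i\ne j$.
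\item (Local uniqueness.) For some $\kappa\ge9$, the probability that any two paths in $G$ from $Q_{3L}$ to $\partial Q_{6L}$ are connected within $G\cap Q_{\kappa L}$ tends to $1$ as $L\to\infty$.
\end{enumerate}
\end{definition}

Condition (i) holds for every medium with a finite range of dependence. No rate of convergence is required in (i) or (ii). We distinguish two cases.
\begin{itemize}
\item[(D)] The dynamic case: $\rho_s,\rho_f>0$. There is no further assumption.
\item[(Q)] The quasistatic case: $\rho_s=\rho_f=0$, and the solid is well connected.
\end{itemize}

\section{Main results and the Biot system}\label{sec:main}

The admissible pore-scale motions form the space
\[
\cV:=\big\{v\in L^1(Z)^n:\ \sqrt\rho\,v,\ D_y(v)\in L^2(Z),\ \ D_y(v)=0\text{ on }Z_s,\ \ \nabla_y\cdot v=0\big\}.
\]
Every $v\in\cV$ equals a deterministic vector $v_\infty$ on the skeleton (Lemma~\ref{lem:const}). By Proposition~\ref{prop:weight}, $\cV$ is a separable Hilbert space for the norm
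\[
\|v\|_\cV^2:=|v_\infty|^2+\av{\rho|v|^2}+\av{|D_y(v)|^2}.
\]
Let $\cV_0:=\{v\in\cV:v_\infty=0\}$. In Section~\ref{sec:cell} we define the drained stiffness $A^*$, which is a symmetric positive semidefinite operator on $\Sym$, the Biot tensor $B\in\Sym$ and the Biot modulus $M\in(0,\infty)$.

The macroscopic unknowns are the skeleton displacement $u(t,x)\in\R^n$, the pressure $p(t,x)\in\R$ and the relative displacement $w(t,x,\cdot)\in\cV_0$. The Biot system in $(0,T)\times\Omega$ is
\begin{subequations}\label{eq:biot}
\begin{align}
\av{\rho\,\partial_t^2(u+w)}-\nabla\cdot\big(A^*D(u)-pB\big)&=\av h,\label{eq:mom}\\
M^{-1}p+B:D(u)+\nabla\cdot\av w&=0,\label{eq:mass}\\
\av{\rho\,\partial_t^2(u+w)\cdot\psi+D_y(\partial_tw):D_y(\psi)}&=\av{(h-\nabla p)\cdot\psi}\quad\text{for all }\psi\in\cV_0,\label{eq:darcy}
\end{align}
\end{subequations}
with zero initial data and with $u=0$ and $\av w\cdot\nu=0$ on $\partial\Omega$ in the weak sense given below.

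\begin{theorem}\label{thm:main}
Assume (D) or (Q). Let $r=2$ in case (D) and $1<r<2$ in case (Q). Then \eqref{eq:biot} has a unique weak solution. For almost every $\omega$, problem \eqref{eq:micro} has a unique weak solution for all small $\eps$, and as $\eps\to0$
\begin{gather*}
\|u_\eps-u\|_{L^r(\Omega\cap\eps S_\infty)}\to0,\qquad\|p_\eps-p\|_{L^2(\Omega\cap\eps F_\infty)}\to0,\\
u_\eps\rightharpoonup u+\av w\ \text{ in }L^r(\Omega),\qquad\sigma_\eps\rightharpoonup A^*D(u)-pB\ \text{ in }L^2(\Omega).
\end{gather*}
These convergences are uniform in $t\in[0,T]$ and also hold for all time derivatives.
\end{theorem}

Equation \eqref{eq:darcy} is Darcy's law. In case (Q), define $q_i,q_i^s\in\cV_0$ by the cell problems
\begin{equation}\label{eq:cellstokes}
\av{D_y(q_i):D_y(\psi)}=\av{\psi_i},\qquad\av{D_y(q_i^s):D_y(\psi)}=\av{\chi_s\psi_i}\qquad\text{for all }\psi\in\cV_0,
\end{equation}
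and put $Ke_i:=\av{q_i}$ and $K_se_i:=\av{q_i^s}$. As $h=f+\chi_s(g-f)$, system \eqref{eq:biot} becomes the consolidation system
\begin{subequations}\label{eq:consol}
\begin{align}
-\nabla\cdot\big(A^*D(u)-pB\big)&=\av h,\\
\partial_t\big(M^{-1}p+B:D(u)\big)+\nabla\cdot\big(K(f-\nabla p)+K_s(g-f)\big)&=0.
\end{align}
\end{subequations}
The term with $K_s$ is the flux driven by suspended grains. It vanishes if $S$ is connected or $f=g$. In case (D) with connected $S$, the Laplace transform of \eqref{eq:darcy} is Biot's frequency dependent law
\[
\lambda\av{\hat w}=K(\lambda)\big(\hat f-\nabla\hat p-\lambda^2\rho_f\hat u\big),
\]
where $K(\lambda)$ is defined like $K$ with the additional term $\lambda\av{\rho\,q_i\cdot\psi}$ on the left of \eqref{eq:cellstokes}.

\begin{theorem}\label{thm:pos}
If the solid is well connected, then $A^*$ is positive definite. If the fluid is well connected too, then the permeability $K$ is positive definite.
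\end{theorem}

\begin{corollary}\label{cor:examples}
Let $n\ge3$.
\begin{enumerate}[label=(\alph*)]
\item Let each cell of a Poisson--Voronoi tessellation be solid with probability $\alpha$, independently, and let $\alpha_c$ be the percolation threshold. For $\alpha_c<\alpha<1-\alpha_c$, Theorem~\ref{thm:main} holds in both cases, and $A^*$ and $K$ are positive definite.
\item The same holds if the fluid is the $\frac15$-neighbourhood, in the maximum norm, of the open edges of any supercritical Bernoulli bond percolation on a uniformly shifted copy of $\Z^n$.
\item Let the solid be the union of unit balls centred at the points of a Poisson process. For every intensity strictly between the percolation thresholds of the occupied and the vacant set, Theorem~\ref{thm:main} holds in both cases, and $A^*$ is positive definite.
\item Let the solid be $\{\mathfrak f>\ell\}$ for the Bargmann--Fock Gaussian field $\mathfrak f$, with critical level $\ell_c>0$. For $|\ell|<\ell_c$, Theorem~\ref{thm:main} holds in case (D).
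\end{enumerate}
\end{corollary}

\begin{remark}
The parameter ranges are optimal up to their endpoints, since beyond them one phase has no unbounded component. The ranges in (b), (c) and (d) are non-empty for all $n\ge3$, see \cite{Grimmett,Sarkar,DRRV}. In (a), $\alpha_c<\frac12$ is a theorem for large $n$ \cite{BBQ}, and simulations give $\alpha_c\approx0.145$ for $n=3$. We do not claim the positivity of $K$ in (c), for which our proof would need local uniqueness of the vacant set.
\end{remark}

We now give the weak formulation of \eqref{eq:biot}. Extend $U\in L^2(\Omega,\cV)$ by zero to $\R^n$, write $U=u+w$ with $u:=U_\infty$, and define the distribution $p_U:=-M(B:D(u)+\nabla\cdot\av w)$ on $\R^n$. Let
\begin{gather*}
\cX:=\{U\in L^2(\Omega,\cV):\ A^*D(u)\text{ and }p_U\text{ belong to }L^2(\R^n)\},\\
b(U,\Phi):=\int_\Omega A^*D(U_\infty):D(\Phi_\infty)+M^{-1}p_Up_\Phi\,dx,\qquad\|U\|_\cX^2:=\|U\|_{L^2(\Omega,\cV)}^2+b(U,U).
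\end{gather*}
The first term of $b$ depends only on $A^*D(U_\infty)$ and $A^*D(\Phi_\infty)$, so it is well defined. If $A^*$ is positive definite, then $U\in\cX$ means that $u\in H_0^1(\Omega)^n$ and that $\av w$ has square integrable divergence and zero normal trace. A weak solution of \eqref{eq:biot} is a function $U\in H^2((0,T),\cX)$ with $U(0)=\partial_tU(0)=0$ such that, almost everywhere in $(0,T)$,
\begin{equation}\label{eq:weakbiot}
\int_\Omega\av{\rho\,\partial_t^2U\cdot\Phi+D_y(\partial_tU):D_y(\Phi)}\,dx+b(U,\Phi)=\int_\Omega\av{h\cdot\Phi}\,dx\qquad\text{for all }\Phi\in\cX.
\end{equation}
With $p:=p_U$ this gives \eqref{eq:mass}. Test functions $\Phi=\phi(x)$ give \eqref{eq:mom}, and test functions $\Phi=\varphi(x)\psi$ with $\psi\in\cV_0$ give \eqref{eq:darcy}.

\section{Existence and a priori estimates}\label{sec:apriori}

The energy norm of the microscopic problem is
\[
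\|u\|_\eps^2:=\|\sqrt{\rho^\eps}\,u\|_\Omega^2+\|D(u)\|_{\Omega_\eps^s}^2+\eps^2\|D(u)\|_{\Omega_\eps^f}^2.
\]
The next proposition describes how it controls $u$. In case (D) it is trivial, with $m=1$ and $P_j=e_j$. In case (Q) it is proved in Appendix~\ref{app:perc}, after an enlargement of $Z$ that affects neither the coefficients nor the solutions.

\begin{proposition}\label{prop:weight}
There are a weight $m:Z\to(0,1]$, such that $1/m$ has finite moments of all orders, and curl-free fields $P_1,\dots,P_n\in L^\infty(Z)^n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, for small $\eps$, we have $\|\sqrt{m^\eps}\,u\|_\Omega\le C\|u\|_\eps$ for all $u\in H_0^1(\Omega)^n$.
\item $\av{m|v|^2}\le C\|v\|_\cV^2$ for all $v\in\cV$.
\item $\av{P_j}=e_j$, and $P_j=0$ on $\{m<1\}$.
\end{enumerate}
\end{proposition}

Let $\Theta_\eps:\R^n\to\R^n$ be the Lipschitz map with $\nabla\Theta_{\eps,j}=P_j^\eps$ and $\Theta_\eps(0)=0$. By the ergodic theorem and the Arzel\`a--Ascoli theorem, almost surely
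\begin{equation}\label{eq:theta}
\Theta_\eps(x)\to x\qquad\text{locally uniformly}.
\end{equation}

Because the solid is compressible, the divergence can be inverted without any information on the pores.

\begin{lemma}\label{lem:div}
Almost surely, for small $\eps$, every $q\in L^2(\Omega_\eps^f)$ is the restriction of $\nabla\cdot z$ for some $z\in H_0^1(\Omega)^n$ with $\|z\|_{H^1(\Omega)}\le C\|q\|_{\Omega_\eps^f}$.
\end{lemma}

\begin{proof}
Extend $q$ to $\Omega_\eps^s$ by the constant that makes its mean over $\Omega$ zero. Since $|\Omega_\eps^s|\to\PP(Z_s)|\Omega|>0$, this extension is uniformly bounded in $L^2$. Now apply the Bogovskii operator of the fixed domain $\Omega$.
\end{proof}

We extend $f$ and $g$ to smooth functions with compact support in $t\in(0,\infty)$ and denote Laplace transforms in time by a hat. For $\operatorname{Re}\lambda\ge1$, the quantity $H(\lambda):=\|\hat f(\lambda)\|_{L^\infty}+\|\hat g(\lambda)\|_{L^\infty}$ decays faster than any power of $|\lambda|$. On the complexified spaces we define
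\begin{align*}
\fa_\eps(u,\phi)&:=\int_\Omega\lambda^2\rho^\eps u\cdot\bar\phi+\lambda\eps^2\chi_f^\eps D(u):D(\bar\phi)+\chi_s^\eps AD(u):D(\bar\phi)\,dx,\\
\fa(U,\Phi)&:=\int_\Omega\av{\lambda^2\rho\,U\cdot\bar\Phi+\lambda D_y(U):D_y(\bar\Phi)}\,dx+b(U,\bar\Phi).
\end{align*}

\begin{lemma}\label{lem:exist}
Almost surely, for small $\eps$, problem \eqref{eq:micro} has a unique weak solution. It is the restriction of a smooth function of $t\in\R$ whose Laplace transform satisfies
\begin{equation}\label{eq:apriori}
\|\hat u_\eps\|_\eps+\|\sqrt{m^\eps}\,\hat u_\eps\|_\Omega+\|\hat p_\eps\|_{\Omega_\eps^f}\le C|\lambda|^3H(\lambda)\qquad\text{for }\operatorname{Re}\lambda\ge1.
\end{equation}
Likewise \eqref{eq:biot} has a unique weak solution $U$, and $\|\hat U\|_\cX\le C|\lambda|H(\lambda)$.
\end{lemma}

\begin{proof}
For $\operatorname{Re}\lambda\ge1$ we have
\begin{equation}\label{eq:coercive}
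\operatorname{Re}\big(\bar\lambda\,\fa_\eps(u,u)\big)\ge c\|u\|_\eps^2,\qquad\operatorname{Re}\big(\bar\lambda\,\fa(U,U)\big)\ge c\|U\|_\cX^2.
\end{equation}
For the second inequality, $\|U_\infty\|_\Omega$ is controlled by the inertial term in case (D). In case (Q) it is controlled by Korn's inequality and the positivity of $A^*$, which is proved independently in Appendix~\ref{app:perc}. By Proposition~\ref{prop:weight} and the ergodic theorem for $1/m$,
\[
\Big|\int_\Omega\hat h^\eps\cdot\bar\phi\,dx\Big|\le H(\lambda)\Big(\int_\Omega\frac{dx}{m^\eps}\Big)^{1/2}\|\sqrt{m^\eps}\,\phi\|_\Omega\le CH(\lambda)\|\phi\|_\eps.
\]
The Lax--Milgram lemma gives $\hat u_\eps\in X_\eps$ with $\fa_\eps(\hat u_\eps,\phi)=\int_\Omega\hat h^\eps\cdot\bar\phi\,dx$ on $X_\eps$ and $\|\hat u_\eps\|_\eps\le C|\lambda|H(\lambda)$. Lemma~\ref{lem:div} and the closed range theorem give a unique pressure $\hat p_\eps$ and its bound. Both functions are holomorphic and rapidly decreasing in $\lambda$. Hence their inverse transforms are smooth, vanish for $t\le0$ and solve \eqref{eq:weak}. Uniqueness follows by testing with $\partial_tu_\eps$. The argument for $U$ is the same.
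\end{proof}

\section{The power identity and the effective coefficients}\label{sec:cell}

The stationary equilibrium stresses form the space
\[
\cT:=\{\sigma\in L^2(Z,\Sym):\ \nabla_y\cdot\sigma=0,\ \ \sigma\text{ is a multiple of }I\text{ at each point of }Z_f\}.
\]
On $\cT$ we consider the complementary energy $\mathfrak c(\sigma,\sigma'):=\av{\chi_sA^{-1}\sigma:\sigma'}$.

\begin{lemma}\label{lem:const}
Every $v\in\cV$ equals a deterministic vector $v_\infty$ on $S_\infty$. Every $\sigma\in\cT$ equals $-\pi(\sigma)I$ on $F_\infty$ for a deterministic number $\pi(\sigma)$. The form $\mathfrak c$ is an inner product on $\cT$ equivalent to that of $L^2$.
\end{lemma}

\begin{proof}
On the connected open set $S_\infty$ the realization of $v$ is a rigid motion $a(\omega)+W(\omega)y$. By uniqueness of $S_\infty$ we have $W(\tau_z\omega)=W(\omega)$ and $a(\tau_z\omega)=a(\omega)+W(\omega)z$. Thus $W$ is deterministic. Since $a\circ\tau_z$ has the same law as $a$ for all $z$, we get $W=0$, and then $a$ is deterministic as well.

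Write $\sigma=\sigma^d-qI$ with $\tr\sigma^d=0$. Then $\nabla_yq=\nabla_y\cdot\sigma^d$, and $\sigma^d=0$ in the fluid. So $q$ is constant on $F_\infty$, and this constant is deterministic by ergodicity. In the spectral representation of the group $\tau$, the equation expresses $q-\av q$ through $\sigma^d$ by the bounded multiplier $\xi\otimes\xi/|\xi|^2$. Hence $\|q-\av q\|_Z\le\|\sigma^d\|_{Z_s}$. Finally, $|\av q|\,\PP(Z_s)^{1/2}\le\|q\|_{Z_s}+\|q-\av q\|_Z$.
\end{proof}

Bounded components can be nested and can touch each other. The next lemma shows that they cannot form unbounded chains.

\begin{lemma}\label{lem:holes}
There is a translation covariant, locally finite family of bounded open sets, called \emph{holes}, which have pairwise disjoint closures and cover all bounded components of $S$ and $F$.
\end{lemma}

\begin{proof}
By (A1), the components of $\Gamma$ form a locally finite family of hypersurfaces. By the Jordan--Brouwer theorem, a compact component $\gamma$ is the common boundary of a bounded domain $H_\gamma$ and an unbounded domain. For distinct $\gamma,\gamma'$, the sets $H_\gamma,H_{\gamma'}$ are nested or have disjoint closures.

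Let $O$ be a bounded component of $S$ or $F$. Its boundary is compact, and it is open in $\Gamma$ by (A1). So it is a finite union of compact components of $\Gamma$. Let $x$ maximize $|x|$ on $\overline O$, and let $\gamma\subset\partial O$ be the component containing $x$. The points $tx$ with $t>1$ lie on the unbounded side of $\gamma$ and not in $O$. Therefore $O$ is on the other side near $x$, and $O\subset H_\gamma$.

The skeleton lies outside every $H_\gamma$. A segment joining a point of $H_\gamma$ to a point of the skeleton thus meets the boundary of every $H_{\gamma'}\supset H_\gamma$, and there are only finitely many of these. So every $H_\gamma$ lies in a maximal one, and we take the maximal ones as holes. They form a locally finite family because a ball that meets two of them meets both their boundaries.
\end{proof}

\begin{proposition}[Power identity]\label{prop:power}
Let $\sigma\in\cT$, $v\in\cV$ and $w:=v-v_\infty$. Then
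\begin{equation}\label{eq:power}
\av{P_j\cdot\sigma v}=e_j\cdot\big(\av\sigma v_\infty-\pi(\sigma)\av w\big),\qquad j=1,\dots,n.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:weight} we have $|P_j||v|\le C\sqrt m\,|v|\in L^2(Z)$, so the left-hand side is defined. Decompose
\[
\sigma v=\sigma v_\infty-\pi(\sigma)w+J,\qquad J:=\big(\sigma+\pi(\sigma)I\big)w.
\]
The fields $\sigma v_\infty$ and $w$ are integrable and divergence free. For any such field $\psi$ we have $\av{P_j\cdot\psi}=\av{\psi_j}$. To see this, test $\nabla\cdot\psi^\eps=0$ with $\eta\,(\Theta_{\eps,j}-x_j)$, where $\eta\in C_0^\infty(\R^n)$, and use \eqref{eq:theta} and the ergodic theorem. It remains to show that $k:=P_j\cdot J\in L^1(Z)$ has mean zero.

The realizations of $w$ are in $H^1_{\rm loc}$ by Korn's inequality on balls. Therefore
\[
\nabla_y\cdot J=\big(\sigma+\pi(\sigma)I\big):D_y(w)=0,
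\]
because $D_y(w)=0$ in the solid, while in the fluid $\sigma$ is hydrostatic and $w$ is incompressible. The second factor of $J$ vanishes on $S_\infty$ and the first on $F_\infty$. So $J=0$ almost everywhere outside the holes. Given a hole, choose $\eta\in C_0^\infty(\R^n)$ equal to $1$ on it and to $0$ on all other holes. Testing $\nabla_y\cdot J=0$ with $\eta\,\Theta_{1,j}$ shows that the integral of $k$ over this hole is zero.

Let $k_R$ be equal to $k$ on the holes of diameter at most $R$, and zero elsewhere. Only holes meeting $\partial Q_t$ contribute to the integral of $k_R$ over $Q_t$. Taking expectations, we find
\[
|Q_t|\,|\av{k_R}|\le|Q_{t+R}\setminus Q_{t-R}|\,\av{|k|}.
\]
Letting first $t\to\infty$ and then $R\to\infty$ gives $\av k=0$.
\end{proof}

We can now state the elastic cell problems. The functional $\pi$ is bounded on $\cT$, since $\PP(0\in F_\infty)>0$, and it is not zero, since $\pi(-I)=1$. For $e\in\Sym$ define $\sigma^e\in\ker\pi$ and $\sigma^\ast\in\cT$ by
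\begin{equation}\label{eq:cell}
\mathfrak c(\sigma^e,\sigma)=\av\sigma:e\quad\text{for all }\sigma\in\ker\pi,\qquad\mathfrak c(\sigma^\ast,\sigma)=\pi(\sigma)\quad\text{for all }\sigma\in\cT.
\end{equation}
The effective coefficients are
\begin{equation}\label{eq:coeff}
A^*e:=\av{\sigma^e},\qquad M:=\pi(\sigma^\ast)=\mathfrak c(\sigma^\ast,\sigma^\ast)>0,\qquad B:=-M^{-1}\av{\sigma^\ast}.
\end{equation}
Since $A^*e:e'=\mathfrak c(\sigma^e,\sigma^{e'})$, the tensor $A^*$ is symmetric and positive semidefinite, and $\sigma^e$ depends only on $A^*e$.

For $U=u+w\in L^2(\Omega,\cV)$ let
\[
\sigma_U:=\sigma^{D(u)}+M^{-1}p_U\,\sigma^\ast.
\]
This is a distribution on $\R^n$ with values in a finite-dimensional subspace of $\cT$. It is characterized by
\begin{equation}\label{eq:sigmaU}
\mathfrak c(\sigma_U,\sigma)=\av\sigma:D(u)-\pi(\sigma)\nabla\cdot\av w\qquad\text{for all }\sigma\in\cT,
\end{equation}
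as one checks separately for $\sigma\in\ker\pi$ and for $\sigma=\sigma^\ast$. We have $U\in\cX$ if and only if $\sigma_U\in L^2(\R^n,\cT)$, and
\begin{equation}\label{eq:sigmaprop}
\pi(\sigma_U)=p_U,\qquad\av{\sigma_U}=A^*D(u)-p_UB,\qquad\int_\Omega\mathfrak c(\sigma_U,\sigma_\Phi)\,dx=b(U,\Phi).
\end{equation}

\section{Compactness and oscillating test functions}\label{sec:compact}

From now on $\omega$ is fixed as in Appendix~\ref{app:twoscale}, where the two-scale convergence $\rats$ and the class $\cC$ of smooth bounded fields are defined. For $\varphi\in C_0^\infty(\R^n)$ we put $\varphi_\eps:=\varphi\circ\Theta_\eps$. Then
\begin{equation}\label{eq:phieps}
\nabla\varphi_\eps=\sum_j(\partial_j\varphi)_\eps P_j^\eps,\qquad\varphi_\eps\to\varphi\ \text{ and }\ (\partial_j\varphi)_\eps\to\partial_j\varphi\ \text{ uniformly on }\overline\Omega.
\end{equation}

\begin{proposition}\label{prop:compact}
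Let $u_\eps\in X_\eps$ with $\|u_\eps\|_\eps\le C$. Then there are $U\in\cX$ and $\xi\in L^2(\Omega\times Z,\Sym)$ such that, along a subsequence,
\[
\sqrt{m^\eps}\,u_\eps\rats\sqrt m\,U,\qquad\eps D(u_\eps)\rats D_y(U),\qquad\chi_s^\eps D(u_\eps)\rats\xi.
\]
Moreover $\av{\xi:\sigma}=\mathfrak c(\sigma_U,\sigma)$ in $\Omega$ for all $\sigma\in\cT$.
\end{proposition}

\begin{proof}
The three sequences are bounded in $L^2(\Omega)$, so they have two-scale limits along a subsequence, and the first limit defines $U$. Integrating by parts against $\varphi\psi^\eps$ with $\varphi\in C_0^\infty(\Omega)$ and $\psi\in\cC$ identifies the second limit as $D_y(U)$. Both $\eps\chi_s^\eps D(u_\eps)$ and $\eps\nabla\cdot u_\eps=\eps\chi_s^\eps\nabla\cdot u_\eps$ tend to zero in $L^2(\Omega)$. Hence $U\in L^2(\Omega,\cV)$, and we write $U=u+w$.

Let $\sigma$ belong to a countable dense subset of $\cT$, and let $\varphi\in C_0^\infty(\R^n)$. We test $\nabla\cdot\sigma^\eps=0$ with $\varphi_\eps u_\eps\in H_0^1(\Omega)^n$. In the fluid $\sigma^\eps:D(u_\eps)=0$, and $P_j=\sqrt m\,P_j$. Therefore
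\[
\int_\Omega\varphi_\eps\,\sigma^\eps:\chi_s^\eps D(u_\eps)\,dx=-\sum_j\int_\Omega(\partial_j\varphi)_\eps\,(\sigma P_j)^\eps\cdot\sqrt{m^\eps}\,u_\eps\,dx.
\]
As $\sigma P_j\in L^2(Z)^n$, we can pass to the limit. With \eqref{eq:power} we obtain
\[
\int_\Omega\varphi\av{\xi:\sigma}\,dx=-\int_\Omega\nabla\varphi\cdot\big(\av\sigma u-\pi(\sigma)\av w\big)\,dx.
\]
By density this holds for all $\sigma\in\cT$. In view of \eqref{eq:sigmaU}, it says that $\mathfrak c(\sigma_U,\sigma)=1_\Omega\av{\xi:\sigma}$ in the sense of distributions on $\R^n$. In particular $\sigma_U\in L^2(\R^n,\cT)$, so $U\in\cX$.
\end{proof}

Fix an orthonormal basis of $\cV$. Let $\cX_0$ be the span of the functions $\varphi(x)v$ with $\varphi\in C_0^\infty(\Omega)$ and $v$ in this basis. For $\Phi\in\cX_0$ we write $\Phi^\eps(x):=\Phi(x,\tau_{x/\eps}\omega)$, and similarly for $D_y(\Phi)$ and $\sigma_\Phi$.

\begin{proposition}\label{prop:recovery}
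The space $\cX_0$ is dense in $\cX$. For $\Phi\in\cX_0$ and $\delta>0$ there are $\Phi_\eps\in X_\eps$ with
\[
\limsup_{\eps\to0}\Big(\|\sqrt{m^\eps}(\Phi_\eps-\Phi^\eps)\|_\Omega+\|\eps D(\Phi_\eps)-D_y(\Phi)^\eps\|_\Omega+\|D(\Phi_\eps)-A^{-1}\sigma_\Phi^\eps\|_{\Omega_\eps^s}\Big)\le\delta.
\]
\end{proposition}

\begin{proof}
The map $U\mapsto\sigma_U$ is a first-order operator with constant coefficients acting on $(u,\av w)$. So $\cX$ is stable under multiplication by smooth functions. Using a partition of unity, we translate each piece of $U$ into the Lipschitz domain $\Omega$ and mollify it. This shows that $C_0^\infty(\Omega,\cV)$ is dense in $\cX$. For such functions the expansion in the basis converges in $H^1(\Omega,\cV)$, and hence in $\cX$.

By linearity it suffices to treat $\Phi=\varphi v$. Then $\sigma_\Phi=\sum_j\partial_j\varphi\,\sigma_j$ with fixed $\sigma_j\in\cT$. By \eqref{eq:sigmaU} and \eqref{eq:power},
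\begin{equation}\label{eq:orth}
\mathfrak c(\sigma_j,\sigma)=\av{\sigma:(v\odot P_j)}\qquad\text{for all }\sigma\in\cT.
\end{equation}
Consider the orthogonal projection $\Pi\xi:=\chi_s\xi+\frac1n\chi_f(\tr\xi)I$ in $L^2(Z,\Sym)$. Within the range of $\Pi$, the space $\cT$ is the orthogonal complement of $\{\Pi D_y(\theta):\theta\in\cC^n\}$. The field $\Pi(v\odot P_j)-\chi_sA^{-1}\sigma_j$ lies in this range, and by \eqref{eq:orth} it is orthogonal to $\cT$. Hence, given $\delta'>0$, there is $\theta_j\in\cC^n$ with
\[
\big\|\Pi\big(v\odot P_j+D_y(\theta_j)\big)-\chi_sA^{-1}\sigma_j\big\|_Z\le\delta'.
\]
Set
\[
\widetilde\Phi_\eps:=\varphi_\eps v^\eps+\eps\sum_j\partial_j\varphi\,\theta_j^\eps.
\]
By \eqref{eq:theta}, this function belongs to $H_0^1(\Omega)^n$ for small $\eps$. By \eqref{eq:phieps},
\[
D(\widetilde\Phi_\eps)=\eps^{-1}\varphi_\eps D_y(v)^\eps+\sum_j\partial_j\varphi\,\big(v\odot P_j+D_y(\theta_j)\big)^\eps+o(1)\qquad\text{in }L^2(\Omega).
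\]
Since $\Pi D_y(v)=0$, the function $\widetilde\Phi_\eps$ satisfies the asserted estimate with $C\delta'$ in place of $\delta$, and $\limsup\|\nabla\cdot\widetilde\Phi_\eps\|_{\Omega_\eps^f}\le C\delta'$. We remove this divergence by subtracting the field from Lemma~\ref{lem:div}, whose $H^1$-norm is asymptotically at most $C\delta'$. Choosing $\delta'$ small completes the proof.
\end{proof}

\section{Derivation of the Biot system}\label{sec:limit}

We prove Theorem~\ref{thm:main}. Existence and uniqueness were shown in Lemma~\ref{lem:exist}. Fix $\lambda$ with $\operatorname{Re}\lambda=1$. Until the last step, constants may depend on $\lambda$.

\subsection{Identification of the limit}

By \eqref{eq:apriori}, Proposition~\ref{prop:compact} applies to $\hat u_\eps$. Let $V\in\cX$ and $\xi$ be limits along a subsequence. Take $\Phi\in\cX_0$ and $\Phi_\eps$ from Proposition~\ref{prop:recovery}. Up to an error that is asymptotically $O(\delta)$, the elastic part of $\fa_\eps(\hat u_\eps,\Phi_\eps)$ equals
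\[
\int_\Omega\chi_s^\eps D(\hat u_\eps):\sigma_{\bar\Phi}^\eps\,dx\ \longrightarrow\ \int_\Omega\av{\xi:\sigma_{\bar\Phi}}\,dx=\int_\Omega\mathfrak c(\sigma_V,\sigma_{\bar\Phi})\,dx=b(V,\bar\Phi).
\]
The viscous part and the force term pass to the limit directly. So does the inertial part, which is present only when $m=1$. Letting $\delta\to0$ and using the density of $\cX_0$, we get $\fa(V,\Phi)=\int_\Omega\av{\hat h\cdot\bar\Phi}\,dx$ for all $\Phi\in\cX$. Hence $V=\hat U(\lambda)$, and the first two convergences in Proposition~\ref{prop:compact} hold for the whole family. In particular $\hat u_\eps\rightharpoonup\av{\hat U}$ in $L^r(\Omega)$, where boundedness in $L^r$ follows from H\"older's inequality and the moments of $1/m$.

\subsection{Strong convergence of the displacement}

We have
\[
\fa_\eps(\hat u_\eps-\Phi_\eps,\hat u_\eps-\Phi_\eps)=\int_\Omega\hat h^\eps\cdot\overline{(\hat u_\eps-\Phi_\eps)}\,dx-\fa_\eps(\Phi_\eps,\hat u_\eps)+\fa_\eps(\Phi_\eps,\Phi_\eps).
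\]
By the computation above, the ergodic theorem and \eqref{eq:sigmaprop}, the right-hand side tends to $\fa(\hat U-\Phi,\hat U-\Phi)$ up to $O(\delta)$. We apply \eqref{eq:coercive} and Proposition~\ref{prop:weight}(i), and let $\delta\to0$. This gives, for every $\Phi\in\cX_0$,
\begin{equation}\label{eq:strong}
\limsup_{\eps\to0}\Big(\|\sqrt{m^\eps}(\hat u_\eps-\Phi^\eps)\|_\Omega+\|\hat\sigma_\eps-\sigma_\Phi^\eps\|_{\Omega_\eps^s}\Big)\le C\|\hat U-\Phi\|_\cX.
\end{equation}
On $\eps S_\infty$ we have $\Phi^\eps=\Phi_\infty$, and $\|\Phi_\infty-\hat u\|_\Omega\le\|\Phi-\hat U\|_\cX$. Letting $\Phi\to\hat U$ and using H\"older's inequality, we obtain $\|\hat u_\eps-\hat u\|_{L^r(\Omega\cap\eps S_\infty)}\to0$.

\subsection{Strong convergence of the pressure}

In the fluid we have $\hat\sigma_\eps-\sigma_\Phi^\eps=\lambda\eps^2D(\hat u_\eps)-q_\eps I$, where the first term is $O(\eps)$ in $L^2$ and $q_\eps$ is bounded in $L^2(\Omega_\eps^f)$. Choose a subsequence along which $\|q_\eps\|_{\Omega_\eps^f}$ tends to its upper limit $\beta$. Let $z_\eps$ be given by Lemma~\ref{lem:div} for $\bar q_\eps$. We may assume that $z_\eps\to z$ weakly in $H_0^1(\Omega)^n$ and strongly in $L^2(\Omega)^n$, with $\|z\|_{H^1(\Omega)}\le C\beta$. By the Laplace transforms of \eqref{eq:weak} and \eqref{eq:mom},
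\[
\int_\Omega\hat\sigma_\eps:D(z_\eps)\,dx=\int_\Omega(\hat h^\eps-\lambda^2\rho^\eps\hat u_\eps)\cdot z_\eps\,dx\ \longrightarrow\ \int_\Omega\av{\sigma_{\hat U}}:D(z)\,dx.
\]
Since $\nabla_y\cdot\sigma_\Phi=0$, we also have
\[
\int_\Omega\sigma_\Phi^\eps:D(z_\eps)\,dx=-\int_\Omega(\nabla_x\cdot\sigma_\Phi)^\eps\cdot z_\eps\,dx\ \longrightarrow\ \int_\Omega\av{\sigma_\Phi}:D(z)\,dx.
\]
Subtract the two relations. On the left, the fluid part tends to $-\beta^2$ and the solid part is controlled by \eqref{eq:strong}. Thus $\beta^2\le C\|\hat U-\Phi\|_\cX\,\beta$, and therefore
\[
\limsup_{\eps\to0}\|\hat\sigma_\eps-\sigma_\Phi^\eps\|_\Omega\le C\|\hat U-\Phi\|_\cX.
\]
Now $\sigma_\Phi^\eps=-p_\Phi I$ on $\eps F_\infty$, and $\sigma_\Phi^\eps\rightharpoonup\av{\sigma_\Phi}$. Letting $\Phi\to\hat U$ yields $\|\hat p_\eps-\hat p\|_{\Omega\cap\eps F_\infty}\to0$ and $\hat\sigma_\eps\rightharpoonup A^*D(\hat u)-\hat pB$.

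All four convergences now hold for every $\lambda$ on the line $\operatorname{Re}\lambda=1$. By Lemma~\ref{lem:exist}, the differences are bounded by $C|\lambda|^3H(\lambda)$ with $C$ independent of $\eps$ and $\lambda$. Dominated convergence in the inversion integral gives the convergences for $t\in[0,T]$, uniformly and with all time derivatives. This proves Theorem~\ref{thm:main}.\qed

\appendix

\section{Well connected phases}\label{app:perc}

We prove Proposition~\ref{prop:weight} in case (Q) and Theorem~\ref{thm:pos}. Two sites of $\Z^n$ are $*$-neighbours if their distance in the maximum norm is at most $1$.

\subsection{Coarse graining}

Let $G$ be a well connected phase and let $L$ be large. We enlarge $Z$ by an independent, uniformly distributed offset of the lattice $2L\Z^n$. The enlarged action is ergodic unless an eigenvalue of $\tau$ lies in the dual lattice and is not zero. There are only countably many eigenvalues, so we can choose $L$ to avoid this. Translations of the offset commute with the action and preserve the phases. By uniqueness, the solutions of \eqref{eq:weakbiot}, \eqref{eq:cellstokes} and \eqref{eq:cell} therefore do not depend on the offset. Almost sure statements pass to the original space by Fubini's theorem. We take $2L$ as the unit of length, denote the shifted lattice by $\Z^n$, and put $Y_z:=z+Q_{1/2}$.

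Fix a dense sequence in $Q_{1/2}$. Let $x_z\in Y_z$ be the first point of its translate that is joined within $G$ to $z+\partial Q_4$, if there is one. Given $\delta_0\in(0,\frac12)$, call $z$ \emph{good} if
\begin{itemize}
\item $\tau_z\omega\in\mathcal E_{(\kappa+2)L}$, and $x_{z'}$ exists for every $*$-neighbour $z'$ of $z$, including $z$ itself;
\item each such $x_{z'}$ is joined to $x_z$ by a polygon of length at most $1/\delta_0$ whose $\delta_0$-neighbourhood lies in $G\cap(z+Q_{\kappa/2})$.
\end{itemize}
Otherwise $z$ is \emph{bad}. The point $x_z$ exists if $G_\infty$ meets $Y_z$, and paths in the open set $G$ are compact. So by Definition~\ref{def:wc}(ii), the probability of being bad is as small as we like if we first choose $L$ large and then $\delta_0$ small. By Definition~\ref{def:wc}(i), sites at mutual distances at least $2(\kappa+2)$ are independent, and this range does not depend on $L$ or $\delta_0$.

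The Peierls argument now gives the following standard facts, see \cite{DP,Grimmett}. The good sites have a unique infinite nearest-neighbour cluster $\cG$. The $*$-components of $\Z^n\setminus\cG$, which we call \emph{gaps}, are finite. Moreover:
\begin{enumerate}[label=(P\arabic*)]
\item The diameter of the gap containing a given site has exponential tails.
\item For each gap $N$, the sites of $\cG$ with a $*$-neighbour in $N$ form a $*$-connected set. The sites of $N$ with a nearest neighbour in $\cG$ are bad and form a $*$-connected set $\partial N$.
\item The probability that some self-avoiding $*$-path of $j$ sites starting at a given site contains at least $j/2$ bad sites is at most $e^{-j}$.
\end{enumerate}
For the connectedness in (P2), note that the closed cells of $N$ and those of $\Z^n\setminus N$ form two connected sets covering $\R^n$. Their intersection is connected by the unicoherence of $\R^n$.

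Let $\hat z$ be the site of $\cG$ nearest to $z$ in the maximum norm, with ties broken lexicographically, and put $\ell_z:=\max(1,|z-\hat z|_\infty)$. Let $R_z$ be $\kappa+4$ plus the largest diameter of a gap containing a $*$-neighbour of $z$. If $z$ lies in a gap, then $\hat z$ has a $*$-neighbour in that gap. Hence, by (P2), for $*$-neighbours $z,z'$ the sites $\hat z,\hat z'$ are joined by a $*$-path in $\cG$ with at most $CR_z^n$ steps, and the corresponding polygons and their $\delta_0$-neighbourhoods lie in $z+Q_{R_z}$. By (P1), $R_z$ has finite moments of all orders, and almost surely
\begin{equation}\label{eq:log}
\max_{z\in Q_t}R_z\le C\log t\qquad\text{for large }t.
\end{equation}
Finally, fix $\vartheta\in C_0^\infty(Q_1)$ with $\vartheta\ge0$ and $\sum_z\vartheta(\cdot-z)=1$.

\subsection{A weighted Korn inequality}

Let $G=S$ and $u\in H^1_{\rm loc}(\R^n)^n$. For $z\in\cG$, let $r_z$ be the $L^2$-projection of $u$ onto the rigid motions on the ball of radius $\delta_0$ around $x_z$. This ball lies in $S_\infty$. For $*$-neighbours $z,z'\in\cG$, Korn's inequality on a chain of overlapping balls along the polygon gives
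\begin{equation}\label{eq:chain}
\|r_z-r_{z'}\|_{Y_z}\le C\|D(u)\|_{S\cap(z+Q_{\kappa/2})}.
\end{equation}
Define $\tilde u:=\sum_z\vartheta(\cdot-z)\,r_{\hat z}$ and $\varpi(y):=(1+|y|)^{-n-1}$. For some $k=k(n)>0$ we have
\begin{align}
\ell_z^{-k}\|u-r_{\hat z}\|_{Y_z}^2&\le C\int_{z+Q_{R_z}}\varpi(y-z)|D(u)|^2\,dy,\label{eq:loc1}\\
\|D(\tilde u)\|_{Y_z}^2+\|\tilde u-r_{\hat z}\|_{Y_z}^2&\le CR_z^k\int_{S\cap(z+Q_{R_z})}\varpi(y-z)|D(u)|^2\,dy.\label{eq:loc2}
\end{align}
Indeed, \eqref{eq:loc1} follows from Korn's inequality on the cube $z+Q_{\ell_z+1}$, which contains $Y_z$ and the ball defining $r_{\hat z}$. For \eqref{eq:loc2}, note that on $Y_z$
\[
\tilde u-r_{\hat z}=\sum_{z'}\vartheta(\cdot-z')(r_{\hat z'}-r_{\hat z}),\qquad D(\tilde u)=\sum_{z'}\nabla\vartheta(\cdot-z')\odot(r_{\hat z'}-r_{\hat z}),
\]
with sums over the $*$-neighbours of $z$, and add up \eqref{eq:chain} along the path from $\hat z$ to $\hat z'$. In both estimates we use that the norms of a rigid motion on two sets of unit size at distance $R$ differ by a factor at most $C(1+R)$.

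We define the weight by $m:=\ell_z^{-k}$ on $Y_z$. It is stationary, and $1/m$ has all moments.

\begin{proof}[Proof of Proposition~\ref{prop:weight}(i) and (ii)]
Apply the construction to $u(\eps\,\cdot)$ and scale back to obtain $\tilde u_\eps$. Let $O$ be bounded and open, and let $O'$ be its $1$-neighbourhood. We sum \eqref{eq:loc1} and \eqref{eq:loc2} over the cells meeting $O/\eps$ and use $\sum_z\varpi(\cdot-z)\le C$. By \eqref{eq:log} we obtain, for small $\eps$,
\begin{equation}\label{eq:glob1}
\|\sqrt{m^\eps}(u-\tilde u_\eps)\|_O\le C\eps\|D(u)\|_{O'}+C\eps|\log\eps|^{k/2}\|D(u)\|_{O'\cap\eps S}.
\end{equation}
Let $s:=2n/(n+1)\in(1,2)$. Applying H\"older's inequality to the sum over the cells, \eqref{eq:loc2} also gives
\begin{equation}\label{eq:glob2}
\|D(\tilde u_\eps)\|_{L^s(O)}\le C\Big(\eps^n\sum_zR_z^{ks/(2-s)}\Big)^{\frac1s-\frac12}\|D(u)\|_{O'\cap\eps S}\le C\|D(u)\|_{O'\cap\eps S}.
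\end{equation}
The last constant is deterministic by the ergodic theorem.

Now let $u\in H_0^1(\Omega)^n$ be extended by zero, and let $O$ be the $1$-neighbourhood of $\Omega$. By \eqref{eq:log}, $\tilde u_\eps$ has compact support in $O$. Korn's inequality in $W_0^{1,s}(O)$ and the embedding of this space into $L^2(O)$ give $\|\tilde u_\eps\|_O\le C\|D(u)\|_{\Omega_\eps^s}$. Together with \eqref{eq:glob1} this proves (i).

For $w\in\cV_0$ all $r_z$ vanish. Taking the expectation in \eqref{eq:loc1} gives $\av{m|w|^2}\le C\av{|D_y(w)|^2}$, which implies (ii).
\end{proof}

\subsection{Coordinates with bounded gradient}

\begin{proof}[Proof of Proposition~\ref{prop:weight}(iii)]
Let $d(z,z')$ be the least number of steps with an endpoint in $\cG$ in a $*$-path from $z$ to $z'$. This pseudometric vanishes within each gap and is at most $1$ for $*$-neighbours. We claim that almost surely, for large $t$,
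\begin{equation}\label{eq:fpp}
|z-z'|_\infty\le2d(z,z')+C\log t\qquad\text{for all }z,z'\in\Z^n\cap Q_t.
\end{equation}
Take an optimal path. It visits $\cG$ at most $d(z,z')+1$ times. If it does not visit $\cG$, the claim follows from \eqref{eq:log}. Otherwise, delete its parts before the first and after the last visit, which moves the endpoints by at most $C\log t$. Replace every excursion into a gap $N$ by a path in $\partial N$. This is possible by (P2), since a site of $\cG$ with a $*$-neighbour in $N$ also has one in $\partial N$. After erasing loops, we have a self-avoiding $*$-path starting in $Q_{2t}$ with $j\ge|z-z'|_\infty-C\log t$ sites, of which at most $d(z,z')+1$ are good. By (P3) and the Borel--Cantelli lemma, either $j\le C\log t$ or more than $j/2$ of its sites are good. This proves \eqref{eq:fpp}.

Fix $i\in\{1,\dots,n\}$ and define
\[
\gamma_t(z):=\min_{z'\in\Z^n\cap Q_t}\big(z'_i+2d(z,z')\big),\qquad\zeta_\eps(x):=\eps\sum_z\vartheta(x/\eps-z)\,\gamma_{1/\eps}(z).
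\]
The function $\gamma_t$ is constant on each gap and changes by at most $2$ between $*$-neighbours. By \eqref{eq:fpp}, $z_i-C\log t\le\gamma_t(z)\le z_i$ in $Q_t$. Hence $|\nabla\zeta_\eps|\le C$, and $\zeta_\eps\to x_i$ uniformly on $Q_{1/2}$. If $m<1$ on $Y_z$, then $\ell_z\ge2$, so all $*$-neighbours of $z$ lie in one gap. Thus $\nabla\zeta_\eps=0$ where $m^\eps<1$.

For a typical $\omega$, take a two-scale limit of $\nabla\zeta_\eps$ on $Q_{1/2}$, and let $P_i$ be its average over $x\in Q_{1/2}$. Then $|P_i|\le C$, $\av{P_i}=e_i$, and $P_i=0$ on $\{m<1\}$. For $\eta\in C_0^\infty(Q_{1/2})$ and $\psi\in\cC$, we pass to the limit in
\[
\int\partial_j\zeta_\eps\,\partial_l(\eps\eta\psi^\eps)-\partial_l\zeta_\eps\,\partial_j(\eps\eta\psi^\eps)\,dx=0
\]
and conclude that $P_i$ is curl-free.
\end{proof}

\subsection{Positivity of the coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
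Let $e\in\Sym\setminus\{0\}$ and $\theta\in\cC^n$. Apply \eqref{eq:glob1} and \eqref{eq:glob2} to $u=ex+\eps\theta^\eps$ on $O=Q_1$. The first estimate shows that $\tilde u_\eps\to ex$ in $L^1(O)$. The second then gives
\[
|e|^2\le C\av{\chi_s|e+D_y(\theta)|^2}
\]
with $C$ independent of $\theta$. So the projection $\sigma$ of $\chi_se$ onto the orthogonal complement of $\chi_sD_y(\cC^n)$ in $L^2(Z_s,\Sym)$ is not zero. Extended by zero, it satisfies $\sigma\in\cT$, $\pi(\sigma)=0$ and $\av\sigma:e=\av{|\sigma|^2}>0$. By \eqref{eq:cell} we get $\sigma^e\ne0$, and hence $A^*e:e>0$.

For the permeability we use the coarse graining with $G=F$. Fix $i$. By a measurable translation covariant rule, choose for each $z$ a polygon $\Lambda_z$ from $x_{\hat z}$ to $x_{\widehat{z+e_i}}$ of length at most $CR_z^n$ whose $\delta_0$-neighbourhood lies in $F\cap(z+Q_{R_z})$. Let $\eta$ be a mollifier supported in the ball of radius $\delta_0/2$, and define by oriented line integrals
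\[
\psi(y):=\sum_z\int_{\Lambda_z}\eta(y-x)\,d\vec x.
\]
By (P1), the sum is locally finite, and $\psi$ and $\nabla\psi$ have finite second moments. The field $\psi$ is stationary and vanishes in the solid. Moreover
\[
\nabla\cdot\psi=\sum_z\big(\eta(\cdot-x_{\hat z})-\eta(\cdot-x_{\widehat{z+e_i}})\big)=0,\qquad\av\psi=\av{x_{\widehat{z+e_i}}-x_{\hat z}}=e_i,
\]
where the mean is computed using stationarity. Averaging over the offset gives a field in $\cV_0$ with mean $e_i$ on the original space.

For $\xi\in\R^n$ put $q:=\sum_i\xi_iq_i$. By \eqref{eq:cellstokes}, $K$ is symmetric and $K\xi\cdot\xi=\av{|D_y(q)|^2}$. If this vanishes, then $\xi\cdot\av\psi=0$ for all $\psi\in\cV_0$, and so $\xi=0$.
\end{proof}

\section{The examples}\label{app:examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
All four media are ergodic. If a phase has an unbounded component and satisfies Definition~\ref{def:wc}(ii), then this component is unique, because two such components would both meet $Q_{3L}$ for large $L$.

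(a) Almost surely the nuclei nearest to any given point are affinely independent. Near a point of the interface, the solid is the set where the largest of the affine functions $2y\cdot x-|x|^2$ belongs to a solid nucleus $x$. Choose a direction $a$ such that $a\cdot x$ is larger by $1$ for the nearest solid nuclei than for the nearest fluid nuclei. The interface is a Lipschitz graph in this direction, which gives (A1).

Let $\mathcal E_L$ be the event that every point of $Q_L$ is within distance $L/2$ of a nucleus. This event, and on it the medium in $Q_L$, is determined by the marked Poisson process in $Q_{2L}$. This gives Definition~\ref{def:wc}(i). Dembin and Severo \cite[Theorem~1.2]{DS} prove the following for $n\ge3$ and $\alpha>\alpha_c$: the probability that $\overline S\cap\overline Q_{2L}$ contains only one cluster crossing $\overline Q_L\setminus\overline Q_{L/2}$ tends to $1$. With $6L$ in place of $L$, and by (A1), this gives Definition~\ref{def:wc}(ii) with $\kappa=13$. Exchanging the colours gives the same for the fluid when $1-\alpha>\alpha_c$.

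(b) Near each point, the indicator function of the fluid is monotone in every coordinate. So the interface is a Lipschitz graph in a diagonal direction. The solid is connected and has the local uniqueness property, because every solid point is joined within bounded distance to the complement of the closed neighbourhood of all edges, which is periodic and connected for $n\ge3$. Local uniqueness for supercritical bond percolation is a consequence of the Grimmett--Marstrand theorem \cite[Sections~7.2 and~7.4]{Grimmett}.

Here the independence in Definition~\ref{def:wc}(i) holds conditionally on the global shift, and this suffices. In Appendix~\ref{app:perc} we take $2L$ to be an integer and use a uniformly chosen coset of $2L\Z^n$ in the shifted lattice. The enlarged action is ergodic because the Bernoulli shift is mixing, and the proofs use independence only conditionally on this coset.

(c) Almost surely the normals of the spheres through any point are linearly independent, which gives (A1). The range of dependence is finite. The occupied and the vacant set each have at most one unbounded component \cite{MR}. By \cite{PP}, in the whole supercritical phase the probability tends to $1$ that a large box contains only one occupied component whose diameter exceeds a given fraction of the side length. This gives Definition~\ref{def:wc}(ii) for the solid.

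(d) Almost surely $\ell$ is a regular value of the smooth field $\mathfrak f$, which gives (A1). Since $-\mathfrak f$ has the same law as $\mathfrak f$, both phases percolate for $|\ell|<\ell_c$. Each has at most one unbounded component by \cite{Severo}.
\end{proof}

\section{Stochastic two-scale convergence}\label{app:twoscale}

We recall some facts from \cite[Chapter~7]{JKO} and \cite{ZP}. Let $\cC$ be the span of the fields $\int\eta(y)\psi(\tau_y\,\cdot)\,dy$ with $\psi\in L^\infty(Z)$ and $\eta\in C_0^\infty(\R^n)$. These fields are bounded together with all their derivatives. A linear differential identity with constant coefficients between fields in $L^1(Z)$ holds for almost all realizations if and only if its weak form holds for all test fields in $\cC$, and countably many test fields suffice. For $\psi\in L^1(Z)$, the ergodic theorem states that almost surely $\psi^\eps\rightharpoonup\av\psi$ in $L^1_{\rm loc}(\R^n)$.

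Our proofs use only countably many stationary fields, and these can be chosen independently of $f$, $g$ and $\lambda$. In particular, in Proposition~\ref{prop:recovery} we fix one $\theta_j$ for each basis vector and each rational $\delta'$. Let $\mathcal D\subset L^2(Z)$ be a countable dense set containing the components of all fields used as test functions. We fix $\omega$ such that the almost sure statements above hold, and such that the ergodic theorem holds for all fields that occur and for all products of two elements of $\mathcal D$.

A bounded family $\beta_\eps\in L^2(\Omega)$ converges in the two-scale sense to $\beta\in L^2(\Omega\times Z)$, written $\beta_\eps\rats\beta$, if
\[
\int_\Omega\beta_\eps\,\varphi\,\psi^\eps\,dx\to\int_\Omega\varphi\av{\beta\psi}\,dx\qquad\text{for all }\varphi\in C(\overline\Omega),\ \psi\in\mathcal D.
\]
Every bounded sequence has a subsequence that converges in this sense \cite{ZP}. The limit relation remains true if $\varphi$ on the left is replaced by functions converging uniformly to $\varphi$.

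\end{document}
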